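# Parallel Schwarz with impedance conditions on strips: uniform convergence and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Gander, Graham, Lafontaine and Spence proved that the overlapping parallel Schwarz method for the Helmholtz interior impedance problem converges on $N$ strips, provided certain impedance-to-impedance maps are small enough in terms of $N$. We replace this hypothesis by an explicit geometric condition. On a rectangle of height $H$, the method converges for every $N$, every wavenumber $k$ and every positive overlap, provided the strips are wider than $H/4+3/k$. For fixed strip and overlap widths and large $k$, the iteration count is of exact order $\min\{N,(kH)^2\}$. The constant $1/4$ is optimal: for uniform strips we find the exact high-frequency threshold between convergence and divergence. The convergence theorem extends to cylinders with star-shaped cross-section in every dimension.

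## 1. Introduction

### 1.1 The method

Let $k>0$, $d\ge2$, $N\ge 2$ and $\Omega=(x_0,x_N)\times\omega$. The cross-section $\omega\subset\mathbb R^{d-1}$ and the length $\ell_\omega$ are as follows.

* If $d=2$, then $\omega=(-H/2,H/2)$ and $\ell_\omega:=H/4$.
* If $d\ge3$, then $\omega$ is a Lipschitz domain contained in $\{|y|\le H/2\}$, with $y\cdot n\ge\varsigma H/2$ a.e. on $\partial\omega$ for some $\varsigma>0$. Here $\ell_\omega:=(3+1/\varsigma)H/4$.

Choose cuts $x_0<\dots<x_N$ and overlaps $\delta_1,\dots,\delta_{N-1}>0$. Put $\delta_0=\delta_N=0$ and $x_j^\pm=x_j\pm\delta_j/2$. The subdomains are $\Omega_j=(x_{j-1}^-,x_j^+)\times\omega$. We assume $x_{j-1}^+<x_j^-$, so only neighbours overlap. Write
$$\ell_j=x_j-x_{j-1},\qquad \ell=\min_j\ell_j,\qquad \delta=\min_{1\le j<N}\delta_j,\qquad \Lambda=\max_j\delta_j/\delta .$$

We study the parallel Schwarz method of [1] for $(\Delta+k^2)u=-f$ in $\Omega$, with $(\partial_n-ik)u=g$ on $\partial\Omega$. Let $P=-\partial_x-ik$ and $Q=\partial_x-ik$. From the first step on, the error $u_j$ on $\Omega_j$ satisfies
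$$\begin{gathered}(\Delta+k^2)u_j=0,\qquad (\partial_n-ik)u_j=0\ \text{ for }y\in\partial\omega,\\ Pu_j(x_{j-1}^-)=p_{j-1},\qquad Qu_j(x_j^+)=q_j,\end{gathered}\tag{1}$$
with data in $L^2(\omega)$ and $p_0=q_N=0$. The data at the next step are
$$p_j'=Pu_j(x_j^-),\qquad q_j'=Qu_{j+1}(x_j^+),\qquad 1\le j\le N-1 .$$
This defines an operator $T$ on $L^2(\omega)^{2N-2}$. It is bounded, because (1) is well posed in $H^1$ and difference quotients give $\partial_xu_j\in H^1$ away from the two ends.

The operator $T$ is the error propagation operator of [1], in the norm of [1], on the invariant subspace of functions with zero impedance data on $\partial\Omega$. Let $\rho$ be the largest norm of its reflection blocks $q_j\mapsto p_j'$ and $p_j\mapsto q_j'$. Let $\gamma$ be the largest norm of its transmission blocks $p_{j-1}\mapsto p_j'$ and $q_{j+1}\mapsto q_j'$.

### 1.2 Previous results

For $d=2$, the main theorem of [1] is
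$$\|T^N\|\le2\sqrt{\gamma^2+\rho^2}\,\big[(\gamma+\rho)^{N-1}-\gamma^{N-1}\big].\tag{2}$$
When $\gamma\approx1$, this gives convergence only if $\rho\lesssim1/N$. For problem (1), $\rho$ and $\gamma$ are computed numerically in [1]. The extensions to finite elements [3] and to Maxwell's equations [4] are also conditional on such norms.

Lafontaine and Spence [2] replace the outer impedance condition by an idealised outgoing condition. In that model they prove power contractivity for two subdomains, large overlap and large $k$. For interior strips they give lower bounds of $1$ for the maps and their compositions, and positive results only for restricted data.

Bootland, Dolean, Kyriakis and Pestana [5] determine the limiting spectrum of the modal iteration matrices, and prove scalability for Dirichlet walls with volume absorption. Gander and Zhang [6] study modal convergence factors semi-analytically for many boundary and transmission conditions. For the different method with PML transmission conditions, Galkowski et al. [7] prove superalgebraic convergence as $k\to\infty$ on a fixed decomposition.

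I know of no previous unconditional convergence bound for (1) that is uniform in $k$ or in $N$.

### 1.3 New results

Put
$$\ell_*=\ell_\omega+\frac3k,\qquad \nu_\delta=1+\sqrt{\frac{\ell_\omega}{\delta}}+\frac1{k\delta},\qquad \nu=\min\{N,(kH)^2\}+\nu_\delta .$$
Throughout, $n\ge1$.

**Theorem 1 (convergence for every overlap).** Let $0<\varepsilon\le1$ and $\ell\ge(1+\varepsilon)\ell_*$. Then
$$\|T^n\|\le C\sqrt\Lambda\,e^{-cn/\nu},$$
where $C,c>0$ depend only on $\varepsilon$ and $d$.

The hypothesis holds for the parameters of all the strip convergence experiments in [1], including those with an overlap of two mesh cells. The next theorem improves (2) directly.

**Theorem 2 (contraction in $N-1$ steps).** Let $m=\lfloor n/(N-1)\rfloor$. With $C,c>0$ depending only on $d$:

(a) If $\delta\ge3\ell_*$, then $\rho\le C\ell_*/\delta$ and $\|T^n\|\le C(3\ell_*/\delta)^m$.

(b) If all overlaps equal $\delta$ and $\ell\ge6\ell_*$, then $\|T^n\|\le C(6\ell_*/\ell)^m+Ce^{-cn/\nu_\delta}$.

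In particular, (a) gives $\|T^N\|\le C\ell_*/\delta$, with no growth in $N$ or $k$.

Call the decomposition *uniform* if all widths equal $\ell$ and all overlaps equal $\delta<\ell$. Define
$$\mathfrak m=\sup_{x\in\mathbb R}|\sin(x\ell)\sin(x\delta)| .$$
By Kronecker's theorem, $\mathfrak m=1$ when $\delta/\ell$ is irrational. Always $\mathfrak m\ge1/\sqrt2$, since some $x$ with $x\ell\in\frac\pi2+\pi\mathbb Z$ has $x\delta\in[\frac\pi4,\frac{3\pi}4]$.

**Theorem 3 (exact threshold and sharpness).** Let $d=2$, fix $H$, and consider uniform decompositions. In (a)–(c), $\ell$ and $\delta$ are fixed. All constants are independent of $k,N,n$.

(a) If $\ell>\mathfrak mH/4$, then $\|T^n\|\le C\exp\big(-cn/\min\{N,(kH)^2\}\big)$ for all $k\ge k_0$ and all $N$.

(b) If $\ell<\mathfrak mH/4$, then $T$ has an eigenvalue of modulus at least $1+c$ for all $k\ge k_0$ and $N\ge N_0$.

(c) For $k\ge k_0$, we have $\|T^n\|\ge\frac12$ whenever $n\le\min\{N-2,c(kH)^2\}$. If $\delta\ge4H$ and $N\ge3$, then $\liminf_{k\to\infty}\rho\ge c'H/\delta$, with $c'>0$ absolute.

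(d) If instead $k\ell$ and $k\delta$ are fixed, at any values, then the conclusion of (b) holds.

Part (b) shows that $H/4$ cannot be lowered in Theorem 1. Part (d) gives divergence on the unit square at high frequency when strips and overlaps are a fixed number of wavelengths wide.

We do not treat checkerboard decompositions, discretisation, or the borderline case $\ell=\mathfrak mH/4$. We do not claim that $\nu_\delta$ is optimal, or that $\ell_\omega$ is optimal for $d\geq3$.

**Approach.** The operator $T$ is a matrix-valued function of the non-self-adjoint transverse impedance Laplacian $A$. For $d=2$ the eigenfunctions of $A$ form a Riesz basis, but that result is not uniform in $k$ (Royer [8]). We avoid eigenfunction expansions by proving a uniform bound $\|F(A)\|\le K\sup_\Sigma\|F\|$ for an explicit region $\Sigma$. On $\Sigma$, a weighted version of Després's energy argument [9] shows that absorption at the walls dominates reflection at the interfaces.

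## 2. The transverse operator

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2(\omega)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\partial$ for $L^2(\partial\omega)$. Let $A$ be the operator of the form $(\nabla v,\nabla w)-ik\langle v,w\rangle$ on $H^1(\omega)$. It has compact resolvent, and its spectrum lies in the closed lower half-plane. We always write $\zeta=\xi-i\eta$.

Fix $\varepsilon\in(0,1]$ and set
$$\ell_0=\Big(1+\frac\varepsilon2\Big)\ell_\omega+\frac1k,\qquad \ell_1=\ell_0+\frac1k,\qquad \kappa=\frac1{k\ell_0}<1,\qquad \xi_0=\min\Big\{k^2,\frac1{4H^2}\Big\}.$$
From here on, $\ell_0$ and $\ell_1$ denote these auxiliary lengths, while $\ell_j$ with a letter index is a strip width. Note that $\ell_1\le(1+\varepsilon/2)\ell_*$. Define
$$h(\xi)=\max\{-\xi,\ \kappa\xi_0,\ \kappa\min(\xi,k^2)\},\qquad \Sigma=\{\eta\ge h(\xi)\},\qquad\Gamma=\partial\Sigma .$$
The function $h$ is positive and 1-Lipschitz.

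**Lemma 4.** Let $0\le\eta\le h(\xi)$. If $v\in H^1(\omega)$ satisfies $-\Delta v=\zeta v$ and $(\partial_n-ik)v=g\in L^2(\partial\omega)$, then $k\|v\|_\partial\le C_0\|g\|_\partial$, with $C_0=C_0(\varepsilon,d)$.

*Proof.* Put $Y=k\|v\|_\partial$, $G=\|g\|_\partial$ and $R=H/2$. Testing the equation with $v$ gives
$$\big|\|\nabla v\|^2-\xi\|v\|^2\big|\le YG/k,\qquad Y^2\le k\eta\|v\|^2+YG.\tag{3}$$
By the definition of $h$, one of the following cases holds.

*Case 1: $\eta\le-\xi$.* Then $k\eta\|v\|^2\le YG$ by (3), so $Y\le2G$.

*Case 2: $\xi\le\xi_0$ and $\eta\le\kappa\xi_0$.* Integrating $\operatorname{div}(y|v|^2)$ gives $\|v\|^2\le R\|v\|_\partial^2+2R\|v\|\|\nabla v\|$. Hence $\|v\|^2\le H\|v\|_\partial^2+H^2\|\nabla v\|^2$, and (3) yields
$$\tfrac34\|v\|^2\le HY^2/k^2+H^2YG/k.$$
Since $\eta\le\xi_0\le\min\{k/(2H),1/(4H^2)\}$, we get $k\eta\|v\|^2\le\frac23Y^2+\frac13YG$. Thus $Y\le4G$.

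*Case 3: $\xi\ge\xi_0$ and $\eta\le\kappa\min(\xi,k^2)$, with $d=2$.* Write $\zeta=\mu^2$, where $\mu=\mu_1-i\mu_2$ and $\mu_1>\mu_2\ge0$. Even and odd parts are orthogonal on $\partial\omega$, so we may take $v=e^{i\mu y}\pm e^{-i\mu y}$. Put $z=(k-\mu)/(k+\mu)$ and $w=e^{-i\mu H}$. Then
$$v(R)=e^{i\mu R}(1\pm w),\qquad g(R)=-ie^{i\mu R}(k+\mu)(z\pm w).\tag{4}$$
Let $M=\max(k,\mu_1)$. From $2\mu_1\mu_2=\eta\le\kappa\min(k,\mu_1)^2$ we obtain
$$\mu_2\le\frac{\kappa k^2\mu_1}{2M^2}\le\frac{\kappa k}2,\qquad\text{so}\qquad \mu_2H\le2 .$$
Let $B=-\log|z|\in(0,\infty]$. Since $|k+\mu|+|k-\mu|\le2(M+\mu_2)\le 2M(1+\kappa/2)$,
$$B\ge2\,\frac{1-|z|}{1+|z|}=\frac{8k\mu_1}{(|k+\mu|+|k-\mu|)^2}\ge\frac{2k\mu_1}{M^2}(1-\kappa)\ge4\mu_2\ell_0(1-\kappa)=\Big(1+\frac\varepsilon2\Big)\mu_2H .$$
Thus $B-\mu_2H\ge\varepsilon B/3$. Using $|w|=e^{-\mu_2H}$ and the concavity of $1-e^{-x}$,
$$|w|-|z|\ge e^{-2}(1-e^{-\varepsilon B/3})\ge\frac{\varepsilon}{6e^2}(1-|z|^2).$$
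Finally, $1\pm w=(z\pm w)+(1-z)$, and
$$\frac{k|1-z|}{|k+\mu|}=\frac{2k|\mu|}{|k+\mu|^2}\le\frac{4k\mu_1}{|k+\mu|^2}=1-|z|^2.$$
So (4) gives $Y\le(1+6e^2/\varepsilon)G$.

*Case 4: the same range of $\zeta$, with $d\ge3$.* We use Rellich's identity
$$2\operatorname{Re}(\Delta v,y\cdot\nabla v)=(d-3)\|\nabla v\|^2+\int_{\partial\omega}\Big(2\operatorname{Re}\big(\partial_nv\,\overline{y\cdot\nabla v}\big)-(y\cdot n)|\nabla v|^2\Big).$$
It holds on Lipschitz domains for $v\in H^1$ with $\Delta v\in L^2$ and $\partial_nv\in L^2(\partial\omega)$; see [10], and [11, Theorem 4.24] for the fact that such $v$ have trace in $H^1(\partial\omega)$.

The boundary integrand is at most $(R/\varsigma)|\partial_nv|^2$. Insert $\Delta v=-\zeta v$, integrate $\xi\,y\cdot\nabla|v|^2$ by parts, and use (3). With $\mathcal E=\|\nabla v\|^2+\xi\|v\|^2$, this gives
$$\mathcal E\le\frac{\xi R}{k^2}Y^2+\frac R\varsigma(Y+G)^2+\frac{d-2}kYG+2\eta R\|v\|\|\nabla v\| .$$
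Since $\eta\le\kappa k\sqrt\xi$, the last term is at most $(R/\ell_0)\mathcal E$. Also $2\xi\|v\|^2\le\mathcal E+YG/k$. Multiply by $k\eta/(2\xi)$ and use (3):
$$\Big(1-\frac R{\ell_0}\Big)(Y^2-YG)\le\frac R{2\ell_0}Y^2+\frac R{2\varsigma\ell_0}(Y+G)^2+\frac{d-1}2YG .$$
Hence $(1-\ell_\omega/\ell_0)Y^2\le C_d(YG+G^2)$. As $1-\ell_\omega/\ell_0\ge\varepsilon/3$, the lemma follows. ∎

All eigenvalues of $A$ therefore lie in the interior of $\Sigma$. Otherwise Lemma 4 would give an eigenfunction with zero Cauchy data. Its extension by zero would be an $L^2$ eigenfunction of $-\Delta$ on $\mathbb R^{d-1}$, which is impossible.

Let $V$ be the algebraic span of the generalised eigenvectors of $A$. It is dense in $L^2(\omega)$ by the Keldysh–Lidskii theorem [12, Ch. V, §6]. That theorem says that a compact operator has a complete system of generalised eigenvectors if, for some $p\ge1$, its numerical range lies in a sector of opening $\pi/p$ with vertex $0$ and its singular values are $o(j^{-1/p})$. Apply it with $p=d$ to $(A+c)^{-1}$. The trace inequality makes the sector arbitrarily narrow for large $c$. The singular values are $O(j^{-1/(d-1)})$, because the operator maps boundedly into $H^1(\omega)$.

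For $F$ holomorphic in $\{\eta>0\}$, we define $F(A)$ on $V$ by the finite-dimensional functional calculus.

**Proposition 5.** Let $F$ be matrix-valued, of any size, holomorphic in $\{\eta>0\}$, and $O(|\zeta|^{-2})$ at infinity in $\Sigma$. Then
$$\|F(A)\|\le K\sup_{\zeta\in\Sigma}\|F(\zeta)\|,\qquad K=K(\varepsilon,d).$$

The proof adapts the Carleson-contour technique from the theory of the Sz.-Nagy–Foias model (cf. [13]).

*Proof.* **Step 1: a square-function bound.** For $\eta>0$ and $f\in L^2(\omega)$, let $v_*=(A^*-\zeta)^{-1}f$ and $\phi_f(\zeta)=v_*|_{\partial\omega}$. Testing with $v_*$ gives
$$k\|\phi_f\|_\partial^2+\eta\|v_*\|^2=\operatorname{Im}(f,v_*).$$
So $\|v_*\|\le\|f\|/\eta$, and the right side is a nonnegative harmonic function of $\zeta$ bounded by $\|f\|^2/\eta$. By the Herglotz representation, its integral over each horizontal line is at most $\pi\|f\|^2$. Thus $\sqrt k\,\phi_f$ lies in the Hardy space $H^2$ of the lower half-plane, with squared norm at most $\pi\|f\|^2$.

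We use Carleson's embedding theorem [14, Ch. II]: if a measure gives mass at most $C_1a$ to every square of side $a$ resting on the real axis, then $H^2$ embeds in its $L^2$ space with norm $O(\sqrt{C_1})$. The Hilbert-valued version follows coordinatewise. Arclength on $\Gamma$ satisfies the condition with $C_1=\sqrt2$. Hence, with an absolute constant $C$,
$$\int_\Gamma k\|\phi_f\|_\partial^2\,|d\zeta|\le C\|f\|^2.\tag{5}$$
The same bound holds for $\psi_f(\zeta):=((A-\bar\zeta)^{-1}f)|_{\partial\omega}=\overline{\phi_{\bar f}(\zeta)}$.

**Step 2: a resolvent difference.** For $\zeta\in\Gamma$, let $v=(A-\zeta)^{-1}f$ and $u=v-v_*$. Then
$$-\Delta u=\zeta u,\qquad(\partial_n-ik)u=2ikv_*,\qquad(\partial_n+ik)u=2ikv .$$
Lemma 4 gives $\|u\|_\partial\le2C_0\|\phi_f\|_\partial$. Green's formula for $u$ and $(A-\bar\zeta)^{-1}f'$ gives $(u,f')=\langle(\partial_n+ik)u,\psi_{f'}\rangle$. Therefore
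$$\big((A-\zeta)^{-1}f-(A^*-\zeta)^{-1}f,\,f'\big)=2ik\langle v,\psi_{f'}\rangle,\qquad\|v\|_\partial\le(1+2C_0)\|\phi_f\|_\partial .\tag{6}$$

**Step 3: Cauchy's formula.** Let $\mathbf f$ have components in $V$. Then $(\zeta-A)^{-1}\mathbf f$ is rational in $\zeta$, with poles in the interior of $\Sigma$. Also $(\zeta-A^*)^{-1}$ is holomorphic and bounded on $\Sigma$. Consequently
$$F(A)\mathbf f=\frac1{2\pi i}\int_\Gamma F(\zeta)\big[(\zeta-A)^{-1}-(\zeta-A^*)^{-1}\big]\mathbf f\,d\zeta .$$
Applying (6) componentwise,
$$|(F(A)\mathbf f,\mathbf f')|\le\frac{1+2C_0}\pi\,\sup_\Gamma\|F\|\int_\Gamma k\|\phi_{\mathbf f}\|_\partial\|\psi_{\mathbf f'}\|_\partial\,|d\zeta| .$$
The Cauchy–Schwarz inequality and (5) finish the proof. ∎

## 3. The symbol of the iteration

For $\eta>0$, let $\lambda=\sqrt{k^2-\zeta}=\lambda_1+i\lambda_2$ with $\lambda_1,\lambda_2>0$, so that $\eta=2\lambda_1\lambda_2$. Put
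$$r=\frac{k-\lambda}{k+\lambda},\qquad\sigma=\frac{2|r|}{1-|r|^2}=\frac{|\zeta|}{2k\lambda_1}=\frac{|\zeta|\lambda_2}{k\eta},$$
and note that $|r|<1$. The region $\Sigma$ was chosen so that attenuation controls reflection:
$$\sigma\le\ell_1\lambda_2\Big(1+\frac{\lambda_2^2}{k^2}\Big)\le\frac{\ell_1}L\sinh(\lambda_2L)\qquad\text{for }\zeta\in\Sigma,\ L\ge3/k.\tag{7}$$
Indeed, if $\xi\le k^2$, then $|\xi|\le k\ell_0\eta$. If $\xi>k^2$, then $\xi\le k^2+\lambda_2^2\le k\ell_0\eta(1+\lambda_2^2/k^2)$. Since $|\zeta|\le|\xi|+\eta$, the first inequality follows. The second follows from $\sinh x\ge x+x^3/6$.

Let $\mathsf T(\zeta)$ be the $(2N-2)\times(2N-2)$ iteration matrix obtained by replacing the PDE in (1) by $u''+\lambda^2u=0$. Set
$$e_j=e^{i\lambda\delta_j/2},\qquad s_j=re_j^2,\qquad t_j=e^{i\lambda\ell_j}.$$
On strip $j$, write
$$u_j=\frac i{k+\lambda}\big(\alpha e^{i\lambda(x-x_{j-1})}+\beta e^{i\lambda(x_j-x)}\big).$$
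Evaluating $P$ and $Q$ gives
$$\begin{aligned}e_{j-1}p_{j-1}&=\alpha+s_{j-1}t_j\beta,&\qquad e_jq_j&=\beta+s_jt_j\alpha,\\ e_{j-1}q'_{j-1}&=s_{j-1}\alpha+t_j\beta,& e_jp_j'&=s_j\beta+t_j\alpha .\end{aligned}\tag{8}$$
The outputs $q_0'$ and $p_N'$ are discarded. With $D_j=1-s_{j-1}s_jt_j^2\neq0$,
$$p_j'=\frac{e_{j-1}t_j}{e_j}\,\frac{1-s_j^2}{D_j}\,p_{j-1}+\frac{s_j-s_{j-1}t_j^2}{D_j}\,q_j,\tag{9}$$
and the mirror-image formula holds for $q'_{j-1}$.

Split $\mathsf T=\mathsf S+\mathsf B$ into its transmission and reflection parts. Each has at most one nonzero entry per row and column. We have $\ell_j\ge(\delta_{j-1}+\delta_j)/2$ and $(1+|r|^2)/(1-|r|^2)\le1+\sigma$. So (9) gives
$$\|\mathsf S\|\le(1+\sigma)e^{-\lambda_2\delta},\qquad\|\mathsf B\|\le\sigma e^{-\lambda_2\delta}.\tag{10}$$
Transmission entries come only from interior strips. Hence, if all overlaps are equal, then also $\|\mathsf S\|\le(1+\sigma)e^{-\lambda_2\ell}$.

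Next expand $(\mathsf S+\mathsf B)^n$ into words, as in [1]. Since $\mathsf S^{N-1}=0$, a nonzero word with $b$ letters $\mathsf B$ has length at most $(b+1)(N-1)-1$. So every nonzero word has $b\ge m=\lfloor n/(N-1)\rfloor$, and
$$\|\mathsf T^n\|\le Z^{-m}\big(\|\mathsf S\|+Z\|\mathsf B\|\big)^n\qquad\text{for every }Z\ge1.\tag{11}$$

**Corollary 6.** $\ \|T^n\|\le K\sup_\Sigma\|\mathsf T^n\|$ and $\rho\le K\sup_\Sigma\|\mathsf B\|$.

*Proof.* The scalar local solution has the form $U_-(x,\zeta)p_{j-1}+U_+(x,\zeta)q_j$, with $U_\pm$ holomorphic for $\eta>0$. For data in $V$, the function $U_-(x,A)p_{j-1}+U_+(x,A)q_j$ is smooth in $x$ and takes values in a finite-dimensional subspace of the domain of $A$. It solves (1). By uniqueness, $T=\mathsf T(A)$ on the dense invariant subspace $V^{2N-2}$.

By (7), $|\zeta|/(2k|\lambda|)\le\sigma\le\ell_1\lambda_2(1+\lambda_2^2/k^2)$ on $\Sigma$. So $\lambda_2$ grows at least like $|\zeta|^{1/6}$ there. By (7) and (10), $\mathsf T$ decays faster than any power of $|\zeta|$ in $\Sigma$. Apply Proposition 5 to $\mathsf T^n$ and to $\mathsf B$. ∎

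## 4. Proofs of convergence

### 4.1 A weighted energy identity

For $0\le j\le N$, put
$$w_j=\frac{|e_j|^2}{1-|s_j|^2},\qquad\tau_j=\frac{2\operatorname{Im}s_j}{1-|s_j|^2},\qquad\text{so that }|\tau_j|\le\sigma.$$
On strip $j$, define
$$I_j=w_{j-1}|p_{j-1}|^2+w_j|q_j|^2,\qquad O_j=w_{j-1}|q'_{j-1}|^2+w_j|p_j'|^2,\qquad E_j=|\alpha|^2+|\beta|^2 .$$
Apply the identity
$$|X+sY|^2-|sX+Y|^2=(1-|s|^2)(|X|^2-|Y|^2)+4\operatorname{Im}s\,\operatorname{Re}(i\bar XY)$$
to each column of (8). This yields
$$I_j-O_j=(1-|t_j|^2)E_j+2\tau_{j-1}\operatorname{Re}(it_j\bar\alpha\beta)+2\tau_j\operatorname{Re}(it_j\alpha\bar\beta).\tag{12}$$
The first term equals $2|t_j|\sinh(\lambda_2\ell_j)E_j$. The two cross terms together have modulus at most $2|t_j|\sigma E_j$.

**Proposition 7.** Suppose $k\ell\ge3$ and $\ell_1\le2\ell$. Suppose also that, for some $c_0\in(0,1]$,
$$I_j-O_j\ge c_0(1-|t_j|^2)E_j\quad\text{for all }j,\text{ all data and all }\zeta\in\Sigma.\tag{13}$$
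Then $\|\mathsf T^n\|\le C\sqrt\Lambda\,e^{-cn/\nu}$ on $\Sigma$, with $C,c>0$ depending only on $c_0$. Where $\sinh(\lambda_2\ell)\ge\frac12$, one may replace $\nu$ by $\nu_\delta$.

*Proof.* **Step 1: contraction in the weighted norm.** Let $s_*=|r|e^{-\lambda_2\delta}$ and
$$\Theta=(1-e^{-2\lambda_2\ell})(1-s_*^2).$$
For $\mathbf g=(p_j,q_j)_{1\le j<N}$, put $\|\mathbf g\|_w^2=\sum_jI_j$. Then $\|\mathsf T\mathbf g\|_w^2\le\sum_jO_j$.

By (8) and $p_0=q_N=0$, we have $I_j\le4E_j/(1-s_*^2)$. So (13) gives
$$\|\mathsf T\mathbf g\|_w^2\le(1-c_0\Theta/4)\|\mathbf g\|_w^2.$$

**Step 2: removing the weights.** Clearly $(1-s_*^2)\|\mathbf g\|_w^2\le\|\mathbf g\|^2$. In the other direction, we claim that
$$|p_j'|^2\le\frac8{c_0}(1-|s_j|^2)I_j.$$
If $|e_j|^2\ge\frac12$, then $|p_j'|^2\le2(1-|s_j|^2)O_j$, and $O_j\le I_j$.

Suppose instead $|e_j|^2<\frac12$. Since $|t_j|,|s_j|\le|e_j|$, (8) and (13) give $|p_j'|^2\le2E_j\le4I_j/c_0$. Also $1-|s_j|^2\ge\frac12$. This proves the claim, and the mirror-image bound holds for $q'_{j-1}$.

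Since $|s_j|\ge s_*^\Lambda$, Bernoulli's inequality gives $1-|s_j|^2\le\Lambda(1-s_*^2)$. Thus $\|\mathsf T\mathbf g\|^2\le16c_0^{-1}\Lambda(1-s_*^2)\|\mathbf g\|_w^2$. Together with Step 1,
$$\|\mathsf T^n\|^2\le16c_0^{-1}\Lambda\,(1-c_0\Theta/4)^{n-1}.\tag{14}$$

**Step 3: $1-s_*^2\ge c/\nu_\delta$.** This is clear if $\lambda_2\delta\ge1/\nu_\delta$. Otherwise $\lambda_2\le1/(\delta\nu_\delta)\le k$, and (7) gives $\sigma\le2\ell_1/(\delta\nu_\delta)\le C\nu_\delta$. Now use
$$1-s_*^2\ge1-|r|^2\ge1/(1+\sigma).$$
With (14), this proves the last assertion of the proposition.

**Step 4: the remaining points.** Suppose $\sinh(\lambda_2\ell)<\frac12$. By (7), $\sigma\le2\sinh(\lambda_2\ell)<1$. So $|r|\le\frac12$, $|\lambda|\le3k$ and $\Theta\ge c\lambda_2\ell$. Moreover,
$$\lambda_2\ell=\frac{\eta\ell}{2\lambda_1}\ge\frac{\kappa\xi_0\ell}{6k}\ge\frac{\xi_0}{12k^2}\ge\frac c{1+(kH)^2}.$$
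By (14), this settles the case $N\ge(kH)^2$.

Let $N<(kH)^2$. If $\sigma\ge1/(8N)$, then $\sinh(\lambda_2\ell)\ge1/(16N)$, so $\Theta\ge c/N$ and (14) applies. If $\sigma<1/(8N)$, then (10) and (11) with $Z=e$ give
$$\|\mathsf T^n\|\le e^{1-n/N}(1+4\sigma)^n\le e^{1-n/(2N)}.\qquad∎$$

### 4.2 Proof of Theorem 1

We have $k\ell\geq3$ and $\ell_1/\ell\le(1+\varepsilon/2)/(1+\varepsilon)\le1-\varepsilon/4$. By (7), $\sigma\le(1-\varepsilon/4)\sinh(\lambda_2\ell)$ on $\Sigma$. So (12) gives (13) with $c_0=\varepsilon/4$. Apply Proposition 7 and Corollary 6. ∎

### 4.3 Proof of Theorem 2

Take $\varepsilon=1$, so that $\ell_1\le\frac32\ell_*$, and let $\zeta\in\Sigma$.

(a) Put $x=\lambda_2\delta$ and $Z=\delta/(3\ell_*)\ge1$. Then $Z+1\le\delta/\ell_1$ and $k\delta\geq 3$. By (7) with $L=\delta$, and by (10),
$$\|\mathsf B\|\le\frac{\ell_1}\delta e^{-x}\sinh x\le\frac{\ell_1}{2\delta},\qquad\|\mathsf S\|+Z\|\mathsf B\|\le e^{-x}(1+\sinh x)\le1 .$$
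Apply (11) and Corollary 6.

(b) Put $x=\lambda_2\ell$ and $Z=\ell/(6\ell_*)\geq1$. By (7), $(Z+1)\sigma\le\frac12\sinh x$. If $x\le1$, then
$$\|\mathsf S\|+Z\|\mathsf B\|\le e^{-x}+\tfrac12\sinh x\le1,$$
by convexity and the values at $x=0$ and $x=1$. So $\|\mathsf T^n\|\le Z^{-m}$ by (11).

If $x>1$, the last assertion of Proposition 7 gives $\|\mathsf T^n\|\le Ce^{-cn/\nu_\delta}$; its hypotheses hold by §4.2. Apply Corollary 6. ∎

### 4.4 Proof of Theorem 3(a)

Choose $\varepsilon$ and $c_0\in(0,\frac12)$ so small that $\mathfrak m\ell_1/\ell\le1-2c_0$ for all large $k$. Then $\ell_1\le2\ell$, since $\mathfrak m\ge\frac12$. By Proposition 7 and Corollary 6, it suffices to prove (13) for large $k$.

We have $2|\operatorname{Im}r|/(1-|r|^2)=\lambda_2/\lambda_1$, so
$$|\tau_j|\le\sigma|\sin(\lambda_1\delta_j)|+\lambda_2/\lambda_1 .$$
On an interior strip $\tau_{j-1}=\tau_j$, and the cross terms in (12) sum to $-4\tau_j\operatorname{Im}t_j\operatorname{Re}(\alpha\bar\beta)$. On an end strip, one of the two overlaps is zero. Since $\mathfrak m\ge\frac12$, in both cases the cross terms have total modulus at most $2|t_j|\sigma'E_j$, where
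$$\sigma'=\min\{\sigma,\ \mathfrak m\sigma+\lambda_2/\lambda_1\}.$$
It remains to show that $\sigma'\le(1-c_0)\sinh(\lambda_2\ell)$ on $\Sigma$.

If $\lambda_1\ell\ge1/c_0$, this follows from (7) and $\lambda_2/\lambda_1\le c_0\lambda_2\ell$.

Otherwise $\xi\ge k^2-\lambda_1^2\ge k^2/2$ for large $k$. Hence $\eta\ge k/(2\ell_0)$ and $\lambda_2=\eta/(2\lambda_1)\ge c_0k/8$. The first inequality of (7) then gives $\sigma\le\frac12\sinh(\lambda_2\ell)$ for large $k$. ∎

## 5. Divergence and lower bounds

Let $d=2$, and let the decomposition be uniform. If $Av=\zeta v$ with $v\ne0$, then $T$ acts as $\mathsf T(\zeta)$ on vectors whose components are multiples of $v$. So it suffices to obtain lower bounds for $\mathsf T(\zeta)$ at eigenvalues $\zeta$ of $A$.

### 5.1 Transverse eigenvalues

For an integer $1\le J\le kH/(2\pi)$, define $\theta_J\in(0,\pi/6]$ by $\sin\theta_J=\pi J/(kH)$. For $kH\ge20$, the map
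$$\mu\mapsto\frac{\pi J}H-\frac{2i}H\operatorname{artanh}\frac\mu k$$
is a contraction of the disc $|\mu-\pi J/H|\le2/H$ into itself, with Lipschitz constant $O(1/(kH))$. Its fixed point is nonzero and satisfies $w=(-1)^Jz$ in (4). So $\zeta=\mu^2$ is an eigenvalue of $A$.

The fixed-point equation gives
$$\mu=k\sin\theta_J-\frac{2i}H\operatorname{artanh}(\sin\theta_J)+O\Big(\frac{\theta_J}{kH^2}\Big).$$
Expanding $\lambda=\sqrt{k^2-\mu^2}$, we obtain, uniformly in $J$,
$$\lambda=k\cos\theta_J+i\chi(\theta_J)+O\Big(\frac{\theta_J^2}{kH^2}\Big),\qquad\chi(\theta)=\frac2H\tan\theta\,\operatorname{artanh}(\sin\theta).\tag{15}$$
Note that $H\chi(\theta)=2\theta^2+O(\theta^4)$. If $k\to\infty$ and $\theta_J\to\theta$, then $r\to\tan^2(\theta/2)$.

### 5.2 A divergence criterion

Put $s=re^{i\lambda\delta}$ and $t=e^{i\lambda\ell}$. By (9),
$$p_j'=ap_{j-1}+bq_j,\qquad q_j'=bp_j+aq_{j+1},\qquad a=\frac{t(1-s^2)}{1-s^2t^2},\qquad b=\frac{s(1-t^2)}{1-s^2t^2}.$$
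In the equations for $p_1'$ and $q'_{N-1}$, the coefficient $b$ is replaced by $(s-rt^2)/(1-rst^2)$.

Apart from these two entries, this is the block Toeplitz structure of [5]. We need the existence of large eigenvalues when the coefficients vary with $N$, so we give a direct argument.

**Lemma 8.** Consider a sequence of these matrices with $N\to\infty$ and $|r|\le\frac12$. Suppose that $s$ and $t$ converge, and that their limits satisfy
$$4|\operatorname{Im}s\,\operatorname{Im}t|>(1-|s|^2)(1-|t|^2).\tag{16}$$
Then the upper limit of the spectral radii exceeds $1$.

*Proof.* Let $s,t,a,b$ denote the limits. Put $z_\pm=a\pm b=(t\pm s)/(1\pm st)$. We have
$$|1\pm st|^2-|t\pm s|^2=(1-|s|^2)(1-|t|^2)\mp4\operatorname{Im}s\operatorname{Im}t .$$
So (16) gives $\max|z_\pm|>1$. It also forces $s$ and $t$ to be non-real, so $b\ne0$.

The matrices are block tridiagonal with bounded entries, and Toeplitz except in the first and last block rows. Hence, for each fixed $n\geq0$,
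$$\frac{\operatorname{tr}\mathsf T^n}{N-1}\to M_n:=\frac1{2\pi}\int_0^{2\pi}\operatorname{tr}\begin{pmatrix}ae^{-i\vartheta}&b\\b&ae^{i\vartheta}\end{pmatrix}^{n}d\vartheta .$$
For small $z$,
$$\Psi(z):=\sum_{n\ge0}M_nz^n-1=\frac1{2\pi}\int_0^{2\pi}\frac{1-z_+z_-z^2}{1+z_+z_-z^2-2az\cos\vartheta}\,d\vartheta .$$
Evaluating the integral and squaring gives
$$\Psi(z)^2(1-z_+^2z^2)(1-z_-^2z^2)=(1-z_+z_-z^2)^2.\tag{17}$$

Suppose the upper limit of the spectral radii is at most $1$. Then $|M_n|\le2$, so $\Psi$ is holomorphic and (17) holds on the whole unit disc. Take $z=1/z_\pm$, with the sign for which $|z_\pm|>1$. The left side of (17) vanishes, so $z_+=z_-$. This contradicts $b\ne0$. ∎

### 5.3 Proof of Theorem 3(b) and (d)

If the conclusion fails, there is a sequence with $k,N\to\infty$ along which all eigenvalues of $T$ have modulus at most $1+o(1)$. By Lemma 8, we reach a contradiction once we choose $J=J(k)$ so that (16) holds in the limit along a subsequence.

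(b) Choose $\mathfrak m'$ with $4\ell/H<\mathfrak m'<\mathfrak m$. The function $\sin(x\ell)\sin(x\delta)$ is uniformly continuous and almost periodic. So there are $X,X'>0$ such that every interval of length $X$ contains a subinterval of length $X'$ on which its modulus is at least $\mathfrak m'$.

Fix a small $\theta>0$ with $(\pi/H)\tan\theta<X'$. As a function of real $J$, the quantity $k\cos\theta_J=\sqrt{k^2-(\pi J/H)^2}$ has slope of modulus at most $(\pi/H)\tan\theta$ while $\theta_J\le\theta$. So, for large $k$, some integer $J\geq1$ places $k\cos\theta_J$ in such a subinterval of $[k\cos\theta,k\cos\theta+X]$. Then $\theta_J\to\theta$.

By (15), along a subsequence,
$$t\to e^{i\varphi_1-\ell\chi(\theta)},\qquad s\to\tan^2(\theta/2)\,e^{i\varphi_2-\delta\chi(\theta)},\qquad|\sin\varphi_1\sin\varphi_2|\ge\mathfrak m' .$$
The left side of (16) is at least $\mathfrak m'\theta^2-O(\theta^4)$. The right side is $(4\ell/H)\theta^2+O(\theta^4)$. So (16) holds if $\theta$ was chosen small enough.

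(d) Write $k\ell=\hat\ell$ and $k\delta=\hat\delta$. Choose $\theta\in(0,\pi/6)$ with $\sin(\hat\ell\cos\theta)\sin(\hat\delta\cos\theta)\ne0$, and let $\theta_J\to\theta$. By (15),
$$t\to e^{i\hat\ell\cos\theta},\qquad s\to\tan^2(\theta/2)\,e^{i\hat\delta\cos\theta}.$$
The left side of (16) is positive and the right side is zero. ∎

### 5.4 Proof of Theorem 3(c)

Take $J=1$. By (15), $\lambda_2=O(k^{-2})$ and $r=O(k^{-2})$. So $|a|\ge1-C(kH)^{-2}$. For $n\le N-2$, the entry of $\mathsf T^n$ taking $p_1$ to $p_{n+1}$ is $a^n$. Hence $\|T^n\|\ge|a|^n\ge\frac12$ if also $n\le c(kH)^2$.

For the second claim, let $\theta_J\to\theta=\sqrt{H/\delta}\le\frac12$. Then $2\le\delta\chi(\theta)\le3$. Since $\rho\ge|b|\ge\frac12|s|(1-|t|^2)$ and $\ell>\delta$,
$$\liminf_{k\to\infty}\rho\ \ge\ \frac{e^{-3}(1-e^{-4})}8\,\frac H\delta .\qquad∎$$
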